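# Automated Reasoning with Two-Variable Intensional Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decision procedures for sets defined by a property usually restrict that property severely: it must be free of quantifiers, or have a fixed quantifier prefix, or belong to a separate theory of elements. We show that it suffices to use only two names for bound variables. The resulting language, $\mathcal L^2$, has any number of free variables, nested intensional sets, arbitrary alternation of quantifiers over the whole universe, and a finiteness predicate. It defines the powerset and general union operators. We prove that satisfiability of $\mathcal L^2$-formulas is decidable, over all well-founded sets and over the hereditarily finite ones. In both cases the problem is complete for $\mathrm{NEXPTIME}^{\mathrm{NP}}$, and it is $\mathrm{NEXPTIME}$-complete when quantifiers and intensional sets are restricted. Consequently, ZFC proves or refutes every sentence made of an existential prefix and a formula with two bound variables. A third variable, or a counting quantifier, makes the problem undecidable. Finally, we extend the procedure to nested finite sets over any element theory with a decidable quantifier-free fragment.

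## 1. Introduction

Specifications seldom list the elements of the sets they mention. They describe them with the set former
$$\{x \mid \varphi(x)\},$$
and the description is often itself a statement about sets. It may quantify over the members of $x$, or over the families to which $x$ belongs, or mention other sets described in the same way. Sets given in this form are called *intensional*. With no restriction on $\varphi$, reasoning about them is as hard as set theory. The question is how little must be given up to obtain a decision procedure.

Cristiá and Rossi [2019] give a procedure for a class of formulas with *Restricted Intensional Sets* (RIS). In a RIS, $x$ ranges over a finite set and the filter $\varphi$ is a quantifier-free formula of a separate theory $\mathcal X$ of elements. They identify the search for an expressive decidable fragment as a key issue, and propose nested filters as a next step. Their later procedure admits nested restricted quantifiers, under a condition on how universal and existential ones alternate [Cristiá and Rossi 2022]. In Computable Set Theory, where elements are themselves sets, the decidable classes are typically given by a list of operators or by a quantifier prefix.

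In this paper we place no bound on nesting or alternation, and quantifiers need not be restricted. We ask instead that bound variables be drawn from two names, which may be reused at will. Free variables are unlimited in number. For this language, $\mathcal L^2$, we prove the following.

1. Satisfiability is decidable over the von Neumann universe $\mathsf V$ and over the hereditarily finite sets $\mathsf{HF}$ (Theorem 4.5).
2. Both problems are complete for $\Sigma_2^{\mathrm{EXP}}=\mathrm{NEXPTIME}^{\mathrm{NP}}$. With restricted quantifiers and RIS, and without the powerset, they are $\mathrm{NEXPTIME}$-complete (Theorem 4.7).
3. Every satisfiable formula has a solution of rank below $\omega^2$, and ZFC settles the satisfiability of each formula (Corollary 4.6). This extends the decidability results of Bellè and Parlamento [2006; 2008] from two universal quantifiers to any number of quantifiers on two variables.
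4. Nested RIS with powerset and union remain decidable over finite sets built from the elements of a decidable theory $\mathcal X$ (Theorem 5.1).

Two-variable logic is decidable over arbitrary structures, but the membership relation is not arbitrary. It is extensional, which is a three-variable property. It is also rich enough to contain every subset of every set. A short formula can therefore force a solution to be infinite, or of non-elementary finite size. Our solver does not build solutions. It finds a periodic extensional core with a description of exponential size, and checks that each missing subset can be inserted next to an element of the core.

Section 2 defines the language. Section 3 describes the solver, and Section 4 states its correctness and complexity. Section 5 considers extensions. Sections 6 and 7 discuss earlier work and open questions. Appendix A contains the detailed proofs. We work in ZFC.

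## 2. Formal Syntax and Semantics

### 2.1 Syntax

There are infinitely many *parameters* $A,B,\dots$ and exactly two *control variables*, $x$ and $y$.

**Definition 2.1 (Terms and formulas).** Terms $t$ and formulas $\varphi$ are generated by
$$t ::= A \;\big|\; \{\xi\mid\varphi\},\qquad\quad
\varphi ::= r\in s \;\big|\; r=s \;\big|\; \mathit{fin}(t) \;\big|\; \neg\varphi \;\big|\; \varphi\wedge\varphi \;\big|\; \exists\xi\,\varphi .$$
Here $\xi$ is a control variable, and each of $r,s$ is a term or a control variable. No control variable may occur free in a term. An *$\mathcal L^2$-formula* is a formula in which no control variable is free.

The other connectives, $\forall$, and the restricted quantifiers $\exists\xi\in s$ and $\forall\xi\in s$ are the usual abbreviations.

### 2.2 Semantics

Formulas are interpreted in a universe $\mathcal U$, which is $\mathsf V$ or $\mathsf{HF}$. Control variables range over $\mathcal U$, the symbol $\in$ is membership, and $\mathit{fin}(t)$ says that $t$ is finite.

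**Definition 2.2 (Solution).** A *solution* of $\Phi$ is an assignment of members of $\mathcal U$ to the parameters under which every term of $\Phi$ denotes a member of $\mathcal U$ and $\Phi$ is true. A formula is *satisfiable* if it has a solution.

Thus $A=\{x\mid x\notin x\}$ is well formed and unsatisfiable.

### 2.3 Derived constraints and expressiveness

The following terms are definable:
$$\emptyset=\{x\mid x\ne x\},\qquad \{s,t\}=\{x\mid x=s\vee x=t\},\qquad \textstyle\bigcup t=\{x\mid \exists y\in t\;(x\in y)\},$$
$$\{x:t\mid\varphi\}=\{x\mid x\in t\wedge\varphi\},\qquad \mathcal P(t)=\{x\mid\forall y\in x\;(y\in t)\}.$$
The first four give binary union, intersection and difference. Inclusion, disjointness and the ternary union constraint are definable whenever at most one control variable occurs among their arguments.

**Definition 2.3 (Restricted formula).** A formula is *restricted* if all its quantifiers are restricted and its terms are built from parameters by $\emptyset$, $\{s,t\}$, $\bigcup t$ and $\{\xi:t\mid\varphi\}$.

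The relation $x\subseteq y$ between the two control variables is not an atom, and its definition needs a third variable. The language also lacks the pair-valued control terms and patterns of Cristiá and Rossi.

### 2.4 Examples

*Example 2.4.* Let $G$ and $H$ be sets of groups of users. The RIS
$$\{x:G\mid \forall y\in x\;\exists x\in H\;(y\in x)\}$$
collects the groups in $G$ all of whose members belong to some group in $H$. The name $x$ is used twice.

*Example 2.5.* The formula $A\neq\emptyset\wedge\forall x\in A\,\exists y\in A\,(x\in y)$ is satisfiable in $\mathsf V$ but not in $\mathsf{HF}$. The formula $A=\mathcal P(\cdots\mathcal P(\emptyset)\cdots)$ has one solution, whose size is a tower of exponentials.

## 3. A Solver for $\mathcal L^2$

### 3.1 The solver

Algorithm 1 shows the organization of the solver. The notions it uses are defined in the rest of this section, and $N$ is the polynomial of Theorem 4.3.

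> **Algorithm 1.** $\mathit{SAT}^2(\Phi)$
>
> 1. Choose one of the transitive problems associated with $\Phi$.
> 2. Compute its specification. Let $c$ be the number of colours.
> 3. Choose a scheme $G$ with at most $N(c)$ elements, and a set of small colours.
> 4. Check that the unfolding $G^\omega$ is a model and respects the size conditions.
> 5. Check that every profile is covered by an element outside the blocks.
>
> Accept if some choices pass both checks.

### 3.2 Reduction to transitive sets

The first step replaces the universe by a set.

**Definition 3.1 (Transitive problem).** A *transitive problem* consists of:

- a two-variable sentence $\psi$ in $\in$, $=$ and unary predicates;
- a distinguished unary predicate $T$;
- *size conditions*, which declare some predicates finite and some infinite.

A solution is a nonempty transitive set $W$ with an interpretation of the predicates such that $\psi$ and the size conditions hold and $\mathcal P(T)\subseteq W$.

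**Proposition 3.2.** *For each of $\mathsf V$ and $\mathsf{HF}$ there is a nondeterministic polynomial-time translation of formulas $\Phi$ into transitive problems, such that $\Phi$ is satisfiable iff one of its translations has a solution. Any such solution $W$ contains values for the parameters that solve $\Phi$. If $\Phi$ is restricted, $T$ is required to be empty.*

### 3.3 Colours

Next we list $W$ in a well-order that extends $\in$, and record the unary predicates in a colour.

**Definition 3.3 (Specification).** A *specification* consists of:

- a finite set $C$ of colours, and a subset $C_T$;
- sets $\mu(a,b)\subseteq\{0,1\}$ for $a,b\in C$, such that $0\in\mu(a,b)$ iff $0\in\mu(b,a)$;
- for each colour, a list of *lower* and a list of *upper requirements*, each a subset of $C\times\{0,1\}$.

Colours $a,b$ are *linked* if $0\notin\mu(a,b)$. This relation is symmetric. The ordered pair $(a,b)$ is *flexible* if $\mu(a,b)=\{0,1\}$.

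**Definition 3.4 (Model).** A *structure* is a nonempty well-ordered set with a colouring $\mathrm{col}$ and an *entry* $e(u,v)\in\{0,1\}$ for each pair $u<v$. The *extension* of $v$ is $\mathrm{ext}(v)=\{u<v: e(u,v)=1\}$. A structure is a *model* if the following hold.

- **(M1)** $e(u,v)\in\mu(\mathrm{col}\,u,\mathrm{col}\,v)$ whenever $u<v$.
- **(M2)** For each $v$, every lower requirement of its colour contains $(\mathrm{col}\,u,e(u,v))$ for some $u<v$, and every upper one contains $(\mathrm{col}\,w,e(v,w))$ for some $w>v$.
- **(M3)** Distinct elements have distinct extensions.

Let $T$ be the set of elements with colours in $C_T$. A model is *complete* if every subset of $T$ is an extension. A colour is *infinite* if infinitely many elements have it.

**Proposition 3.5.** *From a transitive problem one can compute, in exponential time, a specification and a set of colours for each predicate, with the following property. The solutions of the problem are exactly the Mostowski collapses of the complete models that respect the size conditions.*

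Whether a model respects the size conditions depends only on which colours are infinite.

### 3.4 Schemes

Infinite models are described by repeating parts of a finite structure.

**Definition 3.6 (Scheme and unfolding).** A *scheme* $G$ is a finite structure together with some disjoint intervals, called *blocks*. Elements of blocks are *prototypes*.

The *unfolding* $G^\omega$ replaces each block by the *copies* $(q,n)$, where $q$ is in the block and $n\in\omega$, ordered first by $n$ and then by $q$. Put $\pi(q,n)=q$, and $\pi u=u$ outside the blocks. Each element $u$ has the colour of $\pi u$. For $u<v$:

- if at most one of $u,v$ is a copy, then $e(u,v)=e(\pi u,\pi v)$;
- if $u=(r,n)$ and $v=(q,m)$, in the same block or not, then $e(u,v)=1$ iff either their colours are linked, or $(\mathrm{col}\,r,\mathrm{col}\,q)$ is flexible and $m=n+1$.

The infinite colours of $G^\omega$ are those that occur in blocks.

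### 3.5 Profiles and anchors

Fix a model and declare some of its finite colours *small*. The others are *big*. A *cell* is either the singleton of an element of small colour, or the nonempty set of all elements of a big colour.

**Definition 3.7 (Profile).** A *profile* $p$ assigns to each cell $\gamma$ a nonempty set $p(\gamma)\subseteq\{0,1\}$. Cells outside $T$ receive $\{0\}$, and only cells of big colour may receive $\{0,1\}$. A cell is in the *support* if $1\in p(\gamma)$, and is *split* if $p(\gamma)=\{0,1\}$. The profile of a set $X\subseteq T$ assigns to $\gamma$ the values that the characteristic function of $X$ takes on $\gamma$.

**Definition 3.8 (Anchor).** For an element $z$ of big colour $b$, put
$$R(z,p)=\{(\mathrm{col}\,\gamma,i): \text{the cell }\gamma\text{ has an element}\le z\text{ and } i\in p(\gamma)\}.$$
Then $z$ is an *anchor* for $p$ if the following hold.

- **(A1)** All elements of the cells in the support precede $z$.
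- **(A2)** Every $(a,i)\in R(z,p)$ has $i\in\mu(a,b)$, and $R(z,p)$ meets every lower requirement of $b$.
- **(A3)** If some split cell is infinite, then $b$ is infinite.

An element *covers* $p$ if it is an anchor for $p$, or if $p$ has no split cell and the extension of the element is the union of the support.

## 4. Decidability of $\mathcal L^2$ Formulas

We show that (a) whatever the solver accepts has a solution, (b) every solution gives rise to a small scheme that the solver accepts, and (c) the checks are effective. Complete proofs of (a) and (b) are in Appendix A.

### 4.1 Satisfiability of solved form

**Definition 4.1 (Solved form).** A scheme $G$, with a choice of small colours, is in *solved form* if $G^\omega$ is a model and every profile is covered by an element outside the blocks.

**Theorem 4.2 (Satisfiability of solved form).** *If $G$ is in solved form, then $G^\omega$ extends to a complete model with the same infinite colours. The extension of every added element is a subset of $T$. In the collapse of this model, all ranks are below the order type of $G^\omega$.*

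*Proof (outline).* The missing subsets with a given profile are inserted immediately after its anchor. They take the colour of the anchor and belong to the same sets as the anchor. Treating the anchors in increasing order prevents later insertions from undoing earlier ones. See Appendix A.3.

### 4.2 Equisatisfiability

**Theorem 4.3 (Small solved form).** *There is a polynomial $N$ with the following property. If a specification with $c$ colours has a complete model $\mathfrak M$, then it has a solved form $G$ with at most $N(c)$ elements whose unfolding has the same infinite colours as $\mathfrak M$. The elements of $G$ are elements of $\mathfrak M$ with their colours unchanged, and every colour occurring in $\mathfrak M$ occurs in $G$.*

*Proof (outline).* An element with enough flexible entries can be given a private code, which distinguishes it from all others. The remaining elements keep their entries, and we add elements that tell them apart. Because linking is symmetric, an added element is already distinguished from those present, so this process stops quickly. Blocks are then placed at finitely many limit points. See Appendix A.4.

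### 4.3 Termination

**Proposition 4.4.** *Whether $G^\omega$ is a model, and whether a given profile is covered by an element outside the blocks, can be decided in time polynomial in the sizes of $G$ and the specification.*

*Proof.* The second test is a direct inspection of $G$. For the first, (M1)–(M3) are first-order conditions with at most three nested quantifiers. The indices $n,m$ of two copies matter only through the relations $n<m$, $n=m$ and $m=n+1$. By the usual Ehrenfeucht–Fraïssé argument on $\omega$, gaps of at least $2^{k+1}$ are interchangeable when $k$ quantifiers remain. So the indices of the three variables can be bounded by 8, 16 and 24, in order of quantification. ∎

**Theorem 4.5 (Decidability).** *$\mathit{SAT}^2$ decides satisfiability of $\mathcal L^2$-formulas, over $\mathsf V$ and over $\mathsf{HF}$.*

*Proof.* By Propositions 3.2 and 3.5, $\Phi$ is satisfiable iff one of its specifications has a complete model respecting the size conditions. By Theorems 4.2 and 4.3, this holds iff some choice in Step 3 passes both checks. There are finitely many choices and profiles, and Proposition 4.4 applies. ∎

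**Corollary 4.6.**

1. *A formula satisfiable in $\mathsf V$ has a solution of rank below $\omega^2$. A formula of length $n$ satisfiable in $\mathsf{HF}$ has a solution of rank $2^{n^{O(1)}}$.*
2. *Let $\varphi(A_1,\dots,A_k)$ be a formula in $\in$ and $=$ whose bound variables are among $x,y$. Then ZFC proves or refutes $\exists A_1\cdots\exists A_k\,\varphi$.*

*Proof.* The order type of $G^\omega$ is below $\omega^2$, and equals $|G|$ if there are no blocks. This gives (1). For each fixed $\varphi$, our arguments form a ZFC proof that the sentence in (2) holds iff the solver accepts. ZFC also verifies the outcome of this finite computation. ∎

In particular, ZFC decides every sentence of quantifier depth at most three, since it is a Boolean combination of sentences as in (2).

### 4.4 Complexity

Recall that $\Sigma_2^{\mathrm{EXP}}$ consists of the problems solvable in time $2^{n^{O(1)}}$ by an existential phase followed by a universal one.

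**Theorem 4.7 (Complexity).** *Over either universe, satisfiability of $\mathcal L^2$-formulas is $\Sigma_2^{\mathrm{EXP}}$-complete. Hardness holds for formulas that are restricted except for one occurrence of $\mathcal P$. For restricted formulas the problem is $\mathrm{NEXPTIME}$-complete.*

*Proof.* Steps 1–4 take nondeterministic exponential time. Step 5 chooses universally a profile, which has exponential length. If $T$ is empty there is only one profile. This gives both upper bounds.

Satisfiability of two-variable sentences with unary predicates is $\mathrm{NEXPTIME}$-hard, and such sentences have the finite model property [Fürer 1984; Grädel et al. 1997]. Replace the predicates by parameters and restrict the quantifiers to a nonempty parameter. This gives the lower bound for restricted formulas.

Now let $L\in\Sigma_2^{\mathrm{EXP}}$. By a theorem of Baier and Wagner [1998], in the form stated by Lück [2016], there is a deterministic polynomial-time oracle machine such that $w\in L$ iff
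$$\exists X\subseteq\{0,1\}^n\;\;\forall Y\subseteq\{0,1\}^n\;\;\exists s\in\{0,1\}^n:\ \text{the machine accepts }(w,s)\text{ with oracles }X,Y,$$
where $n$ is polynomial in $|w|$. Build a polynomial-size circuit whose input consists of $s$, a list of queries $s_1,\dots,s_k$, and answers $b_j,b'_j$ from the two oracles. It checks that the machine accepts using only the listed queries and answers.

Take parameters $A,B_1,\dots,B_n,X$ and a parameter $D_g$ for each gate $g$, input gates included. The *address* of a member of $A$ is its vector of memberships in $B_1,\dots,B_n$. Our formula says the following.

- $A$ is nonempty, and distinct members have distinct addresses. For every $x\in A$, some $y\in A$ has the next address modulo $2^n$.
- For every $x\in\mathcal P(A)$, the truth values of the atoms $x\in D_g$ form an accepting computation of the circuit. Moreover, reading $s_j,b_j,b'_j$ from this computation, for each $j$ some $y\in A$ has address $s_j$ and satisfies $(y\in X\leftrightarrow b_j)\wedge(y\in x\leftrightarrow b'_j)$.

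The formula has polynomial length. The first item identifies $A$ with $\{0,1\}^n$. In the second, $x$ plays the role of $Y$. So a solution shows that $w\in L$. Conversely, if $w\in L$, take any $A\in\mathsf{HF}$ with $2^n$ members, and let the sets $D_g\subseteq\mathcal P(A)$ record an accepting computation for each subset. ∎

## 5. Extensions

### 5.1 Ur-elements

Let $\mathcal X$ be a structure with equality for which satisfiability of quantifier-free formulas is decidable. Consider the hereditarily finite sets built over its domain, whose members are ur-elements.

The language $\mathcal L^2(\mathcal X)$ consists of the restricted formulas, extended with:

- the operator $\mathcal P$ on set terms;
- $\mathcal X$-parameters, which are terms ranging over ur-elements;
- atomic $\mathcal X$-formulas in $\mathcal X$-parameters and at most one control variable.

An atom of the last kind is false if its control variable denotes a set. This language contains the RIS of Cristiá and Rossi whose control term is a variable and equals the pattern. It also allows them to be nested in filters and to be members of other sets.

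**Theorem 5.1.** *Satisfiability of $\mathcal L^2(\mathcal X)$-formulas is decidable.*

The proof, in Appendix A.5, uses the fact that completing a solved form creates no new ur-elements.

### 5.2 Counting and a third variable

The following boundary is an adaptation of the reduction of Cantone et al. [1990].

**Proposition 5.2.** *Over either universe, satisfiability becomes undecidable if $\mathcal L^2$ is given the quantifier $\exists^{=1}$. It also becomes undecidable with a third control variable, even for restricted formulas.*

*Proof.* For disjoint $A,B$, the set
$$A\otimes B=\{x:\mathcal P(A\cup B)\mid \exists^{=1}y\in x\,(y\in A)\wedge\exists^{=1}y\in x\,(y\in B)\}$$
has $|A|\cdot|B|$ members. With a fresh parameter $R$, let $A\approx B$ say that $A$ and $B$ are disjoint, $R\subseteq A\otimes B$, and $\forall x\in A\cup B\;\exists^{=1}y\in R\,(x\in y)$. For disjoint sets such an $R$ exists iff $|A|=|B|$.

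Hilbert's tenth problem over $\mathbb N$ reduces to systems of equations $n_i=1$, $n_i+n_j=n_k$ and $n_in_j=n_k$, with $i,j,k$ distinct. Use pairwise disjoint finite sets $A_i$. Translate the equations as "$A_i$ has exactly one member", $A_i\cup A_j\approx A_k$ and $A_i\otimes A_j\approx A_k$. Cardinalities turn a solution of the formula into one of the system. Conversely, a solution of the system is realized by disjoint sets of singletons.

With three variables, $\exists^{=1}$ is definable. Also, $D=A\otimes B$ holds iff every member of $D$ is a pair of the required kind and $\forall x\in A\,\forall y\in B\,\exists z\in D\,(x\in z\wedge y\in z)$. ∎

## 6. Related Work

Dovier et al. [2003] treat general intensional sets as constraints, without a complete solver. Cristiá and Rossi [2019; 2022] obtain decision procedures for RIS and for classes of nested restricted quantifiers. Mohamed et al. [2025] handle filters and Cartesian products in an SMT solver. These languages offer pairs, and they allow richer $\mathcal X$-formulas than we do, so they are incomparable with $\mathcal L^2(\mathcal X)$. Our language offers membership between bound variables and unconstrained alternation.

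In Computable Set Theory, multilevel syllogistic is known to be decidable with general union [Cantone et al. 1987], with powerset and singleton [Cantone 1991; Cantone et al. 2002], and with the last two and finiteness [Cantone and Ursino 2014]. By Section 2.3, all of these are fragments of $\mathcal L^2$. Boolean set theory with Cartesian products [Cantone and Ursino 2026] lies in a different direction.

The closest results concern quantifier prefixes. Omodeo et al. [1996] treat $\exists^*\forall$ sentences, and Bellè and Parlamento [2006; 2008] decide $\exists^*\forall\forall$ sentences in $\mathsf V$ and $\mathsf{HF}$. Friedman [2003], improving on work of Gogol, proves completeness for sentences with three quantifiers. Theorem 4.5 covers all these classes. Their completeness theorems hold for ZF or weaker theories, whereas we use the axiom of choice. Universal prefixes of unbounded length [Omodeo and Policriti 2012] are outside $\mathcal L^2$.

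Several of our tools come from earlier work. The normal form is due to Scott [1962]. Keeping rare elements and reassigning the witnesses of the others is the method of Grädel et al. [1997], and Otto [2001] decided two-variable logic over well-orders. Appendix A.1 bounds quantifiers in the manner of Ferrante and Rackoff [1979]. Economical witnesses for differences between sets were studied by Parlamento et al. [1997]. Finite representations of infinite solutions appear in the cited work of Bellè and Parlamento, and of Cantone and Ursino. What we add is the control of extensionality under arbitrary two-variable requirements (Appendix A.4), and the reduction of powerset closure to anchors.

## 7. Concluding Remarks

We have shown that set theory with two bound variables and any number of parameters is decidable, and we have determined its complexity. The number of bound variables cannot be increased. The procedure has not been implemented. Some questions remain.

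- Is the language still decidable with rank comparison between control variables?
- Which patterns can be admitted in intensional sets?
- Can the search for a solved form be organized as constraint rewriting, so that it works well on ordinary specifications?

## References

- H. Baier and K. W. Wagner. 1998. The analytic polynomial-time hierarchy. *Math. Log. Quart.* 44.
- D. Bellè and F. Parlamento. 2006. Truth in V for ∃\*∀∀-sentences is decidable. *J. Symb. Log.* 71, 1200–1222.
- D. Bellè and F. Parlamento. 2008. Decidability of ∃\*∀∀-sentences in HF. *Notre Dame J. Formal Log.* 49, 55–64.
- D. Cantone. 1991. Decision procedures for elementary sublanguages of set theory X. *J. Autom. Reasoning* 7.
- D. Cantone, V. Cutello, and A. Policriti. 1990. Set-theoretic reductions of Hilbert's tenth problem. In *CSL '89*, LNCS 440.
- D. Cantone, A. Ferro, and J. T. Schwartz. 1987. Decision procedures for elementary sublanguages of set theory V. *J. Comput. Syst. Sci.* 34.
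- D. Cantone, E. G. Omodeo, and P. Ursino. 2002. Formative processes with applications to the decision problem in set theory I. *Inf. Comput.* 172.
- D. Cantone and P. Ursino. 2014. Formative processes with applications to the decision problem in set theory II. *Inf. Comput.* 237.
- D. Cantone and P. Ursino. 2026. Cartesian products in Boolean set theory: NEXPTIME-completeness of satisfiability. arXiv:2611.38720.
- M. Cristiá and G. Rossi. 2019. Automated reasoning with restricted intensional sets. arXiv:1910.09118.
- M. Cristiá and G. Rossi. 2022. A set-theoretic decision procedure for quantifier-free, decidable languages extended with restricted quantifiers. arXiv:2208.03518.
- A. Dovier, E. Pontelli, and G. Rossi. 2003. Intensional sets in CLP. In *ICLP 2003*.
- J. Ferrante and C. Rackoff. 1979. *The Computational Complexity of Logical Theories*. Springer.
- H. Friedman. 2003. Three-quantifier sentences. *Fund. Math.* 177.
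- M. Fürer. 1984. The computational complexity of the unconstrained limited domino problem. In *Logic and Machines*, LNCS 171.
- E. Grädel, P. Kolaitis, and M. Vardi. 1997. On the decision problem for two-variable first-order logic. *Bull. Symb. Log.* 3.
- M. Lück. 2016. Complete problems of propositional logic for the exponential hierarchy. arXiv:1602.03050.
- M. Mohamed, N. Feng, A. Reynolds, C. Tinelli, C. Barrett, and M. Chechik. 2025. Solving set constraints with comprehensions and bounded quantifiers. arXiv:2508.08496.
- E. G. Omodeo, F. Parlamento, and A. Policriti. 1996. Decidability of ∃\*∀-sentences in membership theories. *Math. Log. Quart.* 42, 41–58.
- E. G. Omodeo and A. Policriti. 2012. The Bernays–Schönfinkel–Ramsey class for set theory: decidability. *J. Symb. Log.* 77.
- M. Otto. 2001. Two variable first-order logic over ordered domains. *J. Symb. Log.* 66.
- F. Parlamento, A. Policriti, and K. P. S. B. Rao. 1997. Witnessing differences without redundancies. *Proc. Amer. Math. Soc.* 125.
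- D. Scott. 1962. A decision method for validity of sentences in two variables. *J. Symb. Log.* 27.

## Appendix A. Detailed Proofs

### A.1 Reduction to transitive sets (Proposition 3.2)

Repeatedly replace an innermost term $\{\xi\mid\varphi\}$ by a fresh parameter $A$, and conjoin $\forall\xi\,(\xi\in A\leftrightarrow\varphi)$. For the terms of a restricted formula, use restricted definitions instead. For instance, $A=\bigcup B$ becomes
$$\forall x\in A\,\exists y\in B\,(x\in y)\ \wedge\ \forall y\in B\,\forall x\in y\,(x\in A).$$
Choose a truth value for each atom $\mathit{fin}(A)$ and substitute it. Over $\mathsf{HF}$ the value is true. We are left with a formula $\varphi$ whose only terms are parameters. Let $d\ge1$ bound its quantifier depth.

Let $T_0$ be a transitive set containing the values of the parameters, and put $T_{k+1}=\mathcal P(T_k)$. These sets are transitive and increasing. Define equivalence relations on all sets:

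- $u\sim_0 v$ iff $u=v$ or neither belongs to $T_0$;
- $u\sim_{k+1}v$ iff every member of either is $\sim_k$-equivalent to a member of the other.

By induction, $\sim_{k+1}$ refines $\sim_k$, and a member of $T_k$ is $\sim_k$-equivalent only to itself.

**Lemma A.1.** *Let $k\ge1$ and $u\sim_{k+1}u'$. Let $S\supseteq T_k$ be transitive with $u'\in S$. For every $v$ there is $v'\in\mathcal P^{k+1}(S)$ such that $v'\sim_k v$ and the pairs $(u,v)$, $(u',v')$ satisfy the same atoms in $x,y$.*

*Proof.* We first show, by induction on $j\le k$, that each $v\notin T_j$ has a $\sim_j$-equivalent $v^*\in\mathcal P^{j+1}(S)\setminus S$. For $j=0$ take $S$. For $j\ge1$ take
$$v^*=(v\cap T_{j-1})\cup\{w'\in\mathcal P^{j}(S)\setminus S: w'\sim_{j-1}w\text{ for some }w\in v\}.$$
By the induction hypothesis $v^*\sim_j v$. Since $v\not\subseteq T_{j-1}$, the second part is nonempty. So $v^*\not\subseteq S$, and hence $v^*\notin S$. Note that $v^*\cap S=v\cap T_{j-1}$.

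If $v=u$, take $v'=u'$. If $v\in u$, take a $\sim_k$-equivalent member of $u'$. Assume neither holds.

If $v\in T_k$, take $v'=v$. Since $v$ is equivalent only to itself, $v\ne u'$ and $v\notin u'$. If $u$ or $u'$ belongs to $v$, then it lies in $T_k$, so $u=u'$.

If $v\notin T_k$, use $v^*$ for $j=k$. Take $v'=v^*\cup\{u'\}$ if $u\in v$, and $v'=v^*$ otherwise. Then $v'\sim_k v$ and $v'\notin S$, so $v'\neq u'$ and $v'\notin u'$. Finally, $u'\in v^*$ implies $u'\in v\cap T_{k-1}$, and thus $u=u'\in v$. Hence $u'\in v'$ iff $u\in v$. ∎

It follows that a formula of depth $k$ with one free control variable is invariant under $\sim_{k+1}$. For $k=0$ this holds because the parameters lie in $T_0$. For $\exists y\,\theta$ of depth $k\ge1$, the formula $\theta$ is a Boolean combination of atoms in $x,y$ and of shallower formulas with at most one free control variable. So Lemma A.1 gives the induction step.

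Taking $u'=u$ in the lemma gives more. If $S\supseteq T_d$ is transitive, $u\in S$, and $\exists y\,\theta(u,y)$ holds and has depth at most $d$, then it has a witness in $\mathcal P^{d+1}(S)$.

Restrict each quantifier of $\varphi$ that lies in the scope of exactly $i$ others to $T_{(i+2)(d+1)}$. The outer variables then lie in $T_{(i+1)(d+1)}$. By induction on subformulas, the truth value is unchanged. If $T_0$ is finite, all these sets belong to $\mathsf{HF}$, and the same induction applies to truth in $\mathsf{HF}$.

Let $\ell=(d+1)^2$. The transitive problem has predicates $T_0,\dots,T_\ell$, with $T=T_{\ell-1}$, and predicates $P_A,Q_A$ for each parameter. Its sentence says that:

- $T_0$ is transitive, and $T_{k+1}(x)\leftrightarrow\forall y\,(y\in x\to T_k(y))$;
- $P_A$ holds of exactly one element, this element lies in $T_0$, and $Q_A$ is the set of its members;
- the relativized $\varphi$ holds, where $x\in A$ is read as $\exists y\,(P_A(y)\wedge x\in y)$, and similarly for the other atoms.

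The size conditions impose on the $Q_A$ the chosen values of $\mathit{fin}(A)$. Over $\mathsf{HF}$ we also declare finite a predicate that holds everywhere, so that $W\in\mathsf{HF}$.

In a solution, $T_k\subseteq T$ for $k<\ell$, so $T_{k+1}$ is the true powerset of $T_k$. Hence $\varphi$ holds. Conversely, a solution of $\varphi$ gives a solution of the problem with $W=T_\ell$.

Restricted formulas are absolute for transitive sets. For them we omit the $T_k$ and require $T$ to be empty. ∎

### A.2 Colours (Proposition 3.5)

Scott's transformation adds unary predicates and turns $\psi$, in polynomial time, into
$$\forall x\,\alpha_0(x)\ \wedge\ \forall x\forall y\,(x\ne y\to\alpha(x,y))\ \wedge\ \bigwedge_{j}\forall x\,\big(H_j(x)\to\exists y\,(x\neq y\wedge\beta_j(x,y))\big).$$
Here the $H_j$ are predicates and $\alpha_0,\alpha,\beta_j$ are quantifier-free. The models of $\psi$ are exactly the reducts of the models of this sentence.

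A colour consists of truth values for the unary predicates that satisfy $\alpha_0$, with $x\in x$ false, and of a side, lower or upper, for each $j$. Well-order a solution compatibly with $\in$, and let $e(u,v)=1$ iff $u\in v$. The atoms true of a pair $u<v$ are then determined by the two colours and the entry.

Let $\mu(a,b)$ contain the entries that make both $\alpha(u,v)$ and $\alpha(v,u)$ true. Entry $0$ means that neither element belongs to the other, which gives the required symmetry. If $H_j$ holds in a colour, give that colour a requirement on the chosen side. It consists of the pairs (colour of the witness, entry) that make $\beta_j$ true.

A solution becomes a complete model once we record on which side a witness lies. Conversely, the relation $u\in\mathrm{ext}(v)$ of a complete model is well founded and extensional. Its collapse is a transitive set that satisfies $\psi$ and includes $\mathcal P(T)$. ∎

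### A.3 Satisfiability of the solved form (Theorem 4.2)

Fix a covering element for each profile. Process the profiles covered by anchors in nondecreasing order of their anchors.

Let $p$ have anchor $z$ of colour $b$. For each subset $X$ of the current model that has profile $p$ and is not an extension, create an element of colour $b$ with extension $X$. Insert these elements immediately after $z$, in any well-order. Put them in the extension of an old element $w$ iff $z\in\mathrm{ext}(w)$.

*The result is a model.* By (A1), the cell of $z$ is not in the support, so $(b,0)\in R(z,p)$. For a new element $v$, the pairs $(\mathrm{col}\,u,e(u,v))$ with $u<v$ are therefore exactly those in $R(z,p)$. By (A2), these entries satisfy (M1), and the lower requirements of $v$ hold. The entries of $v$ with later old elements are those of $z$. This gives the rest of (M1) and the upper requirements. Old elements keep their witnesses. Finally, any two extensions differ on an old element.

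*Covers are preserved.* The new elements join the cell of $z$. If $b$ is finite, then by (A3) all split cells are finite, and only finitely many elements are added. So the infinite colours do not change.

If an old element follows the whole cell of $z$, it follows the new elements as well. The first element of each cell is unchanged. Hence anchors remain anchors. An extension that is a union of cells remains the union of the same cells.

*The final model is complete.* Let $X\subseteq T$ have profile $p$ in the final model. If $p$ was covered by an extension, we are done. Otherwise let $z$ be its anchor. The step for $p$ and all later steps use anchors $z'\ge z$, whose cells are outside the support of $p$ by (A1). So $X$ was already present, with profile $p$, when that step began. It was an extension when the step ended. It remains one, because no such $z'$ belongs to $X$.

*Ranks.* Let $h$ fix $G^\omega$ and send each added element to its anchor. If $u\in\mathrm{ext}(v)$, then $h(u)<h(v)$. When $v$ is created this follows from (A1), since $u$ and $h(u)$ lie in the same cell. When $u$ is created it follows from the same property for its anchor. So $h$ bounds the ranks. ∎

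### A.4 Small solved forms (Theorem 4.3)

Identify the domain of $\mathfrak M$ with an ordinal $W$. An *$a$-element* is an element of colour $a$. The number $K\ge2$ will be fixed in Step 4. Through Step 4, entries and extensions are those of $\mathfrak M$.

#### Step 1. Open pairs

A colour is small if it has fewer than $2K$ elements. Let $M_a$ consist of the first $2K$ $a$-elements, or all of them if $a$ is small. Elements of $M=\bigcup_a M_a$ are *marked*. An element is *pinned* if it is marked or is followed by fewer than three elements of its colour. Let $Z$ be the set of pinned elements, so $|Z|\le(2K+3)c$.

A pair $u<v$ with colours $a,b$ is *open* if:

- $(a,b)$ is flexible and $a$ is big;
- $v$ follows all of $M_a\cup M_b$;
- at least four $b$-elements follow all of $M_a\cup M_b\cup\{u\}$.

In that case $v$ is *rich through $a$*, and $(u',v)$ is open for every $u'\in M_a$. An element that is not rich through any colour is *poor*. Marked elements are poor. The definitions give:

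**(O)** If $u<v$, $u\notin M$, $v\notin Z$ and their colours form a flexible pair, then $(u,v)$ is open.

Together with (M1), this yields:

**(L)** If $v$ is poor and unpinned, and $u<v$ is unmarked, then $u\in\mathrm{ext}(v)$ iff their colours are linked.

#### Step 2. Cuts and limits

For $z\in Z$ and a colour $a$, let $t_{z,a}$ be the first unmarked $a$-element outside $\mathrm{ext}(z)$, or $W$ if there is none. The following ordinals are *cuts*:

- $0$, $W$ and all the $t_{z,a}$;
- $u$ and $u+1$, whenever $u$ is marked or is the first unmarked element of its colour;
- for each colour, the least ordinal above all its elements.

Whenever infinitely many $a$-elements lie below a cut $t$, take the least and the greatest nonzero limit ordinal $\le t$ in which the $a$-elements are cofinal. Let $\Lambda$ be the finite set of these limits.

For $\lambda\in\Lambda$, let $S_\lambda$ be the set of colours cofinal in $\lambda$. Choose a nonempty final interval $J_\lambda$ of $\lambda$ that contains no pinned element and only colours from $S_\lambda$. Take these intervals pairwise disjoint.

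Let $F_0$ contain the following elements, whenever they exist.

1. All pinned elements.
2. For each cut $t$ and colour $a$, the first $a$-element $\ge t$. Also, each $a$-element below $t$ that is followed by fewer than four $a$-elements below $t$.
3. For each $z\in Z$, colour $a$, bit $i$ and side of $z$, an $a$-element on that side whose entry with $z$ is $i$.
4. For any two pinned elements, an element in exactly one of their extensions.
5. For each $z\in Z$ and colour $a$, the first $a$-element of $\mathrm{ext}(z)$ after $t_{z,a}$.
6. For each $\lambda\in\Lambda$ and $a\in S_\lambda$, an $a$-element of $J_\lambda$.

There are $O(Kc^2)$ cuts and $O(Kc^3)$ limits, so $|F_0|=O(K^2c^4)$.

#### Step 3. Separating poor elements

A set $F$ *separates* $v$ and $v'$ in either of two cases.

- Some element of $F$ lies in exactly one of their extensions.
- For some $\lambda\in\Lambda$ and $a\in S_\lambda$, one extension contains all sufficiently large $a$-elements below $\lambda$, and the other contains none of them.

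By item 2 and the choice of $\Lambda$, we have:

**(S)** If a nonempty final segment of the $a$-elements below a cut lies in $\mathrm{ext}(v)\setminus\mathrm{ext}(v')$, then $F_0$ separates $v$ and $v'$.

Indeed, either the segment has a last element, which is in $F_0$, or its supremum is in $\Lambda$.

**Lemma A.2.** *Let $v<v'$ be poor and not separated by $F_0$. Then neither is pinned, and no cut lies in $(v,v']$. Every element in exactly one of their extensions lies in $[v,v')$, and its colour is linked to both of theirs.*

*Proof.* The two extensions agree on $F_0\supseteq M$. By item 4, the elements are not both pinned.

Suppose that one of them, $z$, is pinned and the other, $w$, is not. Choose a colour $a$ such that the extensions differ on the set $U$ of unmarked $a$-elements, and put $t=t_{z,a}$. By (L), $\mathrm{ext}(w)\cap U$ is an initial segment of $U$. This segment lies below $t$, because either $t=W$ or $t\in F_0\setminus\mathrm{ext}(z)$. By item 5, $\mathrm{ext}(z)$ then has no $a$-element after $t$. So $\mathrm{ext}(z)\cap U$ is the whole part of $U$ below $t$, and $\mathrm{ext}(w)\cap U$ is a proper initial segment of it. This contradicts (S).

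Thus neither element is pinned. Let $s$, of colour $a$, lie in exactly one of the extensions. It is unmarked. By (L), that extension contains the first unmarked $a$-element. This element is in $F_0$, so both extensions contain it. Hence it precedes $v$, and $a$ is linked to both colours. By (L) again, the $a$-elements on which the extensions differ are exactly those in $[v,v')$. They all belong to $\mathrm{ext}(v')$.

Suppose that $t\in(v,v']$ is a cut. If $s\ge t$, the first $a$-element $\ge t$ lies in $[v,v')\cap F_0$ and separates the pair. If $s<t$, then (S) applies to the $a$-elements in $[s,t)$. Both cases are impossible. ∎

**Lemma A.3.** *Let $F\supseteq F_0$, and let $v<v'$ be poor members of $F$ that $F$ does not separate. Let $s$ lie in exactly one of their extensions. If $s$ is poor, then $F$ separates $s$ from every poor member of $F$.*

*Proof.* We have $s\notin F$. By Lemma A.2, $v<s<v'$ and $v\in\mathrm{ext}(s)$. Suppose that a poor $w\in F$ is not separated from $s$. Then $v\in\mathrm{ext}(w)$, and so $v<w$. Lemma A.2, applied to both pairs, shows that $w$ is unpinned and that no cut lies in $(v,w]$. By (L), the colours of $v$ and $w$ are linked.

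Let $u\le w$ be the first unmarked element of the colour of $w$. Since $u$ and $u+1$ are cuts, $u<v$. Linking is symmetric, so $u\in\mathrm{ext}(v)$. As $u\in F$, also $u\in\mathrm{ext}(v')$. By (L), the colours of $w$ and $v'$ are linked.

Now $v\notin\mathrm{ext}(v')$, because $v\in F\setminus\mathrm{ext}(v)$. Hence $w\neq v'$, and one of $w,v'$ belongs to the extension of the other. If $w\in\mathrm{ext}(v')$, then $w\in\mathrm{ext}(v)$, contradicting $v<w$. If $v'\in\mathrm{ext}(w)$, then $v'\in\mathrm{ext}(s)$, contradicting $s<v'$. ∎

Start with $F=F_0$. While two poor members of $F$ are not separated, add an element on which their extensions differ. One exists by (M3). By Lemma A.3, each addition decreases the number of unseparated poor pairs. After at most $|F_0|^2$ additions, $F$ separates any two of its poor members.

#### Step 4. Blocks

For each $\lambda\in\Lambda$, choose a nonempty final interval $I_\lambda$ of $J_\lambda$ that avoids $F$. Choose it so that the following holds for all $w\in F$ and $a\in S_\lambda$: if membership in $\mathrm{ext}(w)$ is eventually constant on the $a$-elements below $\lambda$, then it is constant on those in $I_\lambda$.

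Consider the graph on $S_\lambda$ whose edges, loops included, join linked colours. We assign a word to each connected component $\Gamma$.

- If $\Gamma=\{b\}$ has no edge, the word is $bbbb$.
- Otherwise, let $s_\Gamma$ be the last element of $F$ below $\lambda$ with colour in $\Gamma$. By item 6 it lies in $J_\lambda$. Take a closed walk $b_0,b_1,\dots,b_k=b_0$ with $b_0=\mathrm{col}\,s_\Gamma$, going four times around a spanning tree, or around the loop if $|\Gamma|=1$. The word is $b_1\cdots b_k$.

Concatenate these words. The result has length at most $8c$ and contains each colour of $S_\lambda$ at least four times. Choose an increasing sequence in $I_\lambda$ with these colours. This is the *block at $\lambda$*.

Let $G$ be the union of $F$ and the blocks. A colour occurs in a block iff it is infinite in $\mathfrak M$. We have $|G|\le\kappa K^4c^8$ for an absolute constant $\kappa$. Fix the least $K\ge2$ with
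$$2^K\ge\kappa K^4c^8+2.$$
Then $K=O(\log(c+1))$, so $|G|$ is polynomial in $c$.

We record three facts.

**(B1)** *Let $u\in G$, and suppose $u$ is not in a block in which the colour $b$ occurs. If at least $j\le4$ $b$-elements follow $u$ in $\mathfrak M$, then at least $j$ follow it in $G$.*

If the $b$-elements have $j$ last ones, these are in $F_0$. Otherwise $b$ is infinite, and fewer than $j$ of its elements lie at or above the greatest limit $\lambda$ in which it is cofinal. Then $u<\lambda$, and the block at $\lambda$ follows $u$.

**(B2)** *If $b\in S_\lambda$ is linked to no colour of $S_\lambda$, then $(a,b)$ is flexible for some $a\in S_{\lambda'}$, where $\lambda'\le\lambda$ and $\lambda'\in\Lambda$.*

The infinitely many $b$-elements of $J_\lambda$ have distinct extensions. So infinitely many elements below $\lambda$ belong to some but not all of these extensions. Infinitely many of them share a colour $a$, and $1\in\mu(a,b)$. If $a$ were linked to $b$, each of them would lie at or above a $b$-element of $J_\lambda$. This would give $a\in S_\lambda$, contrary to the assumption. Thus $(a,b)$ is flexible. Take for $\lambda'$ the least limit in which $a$ is cofinal.

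**(B3)** *If a prototype $q$ at $\lambda$ is poor, then $(a,\mathrm{col}\,q)$ is not flexible for any $a\in S_{\lambda'}$ with $\lambda'\le\lambda$.*

Such an $a$ is big, and $M_a$ lies below $\lambda$ and outside $J_\lambda$. Since $q$ is unpinned, flexibility would make $q$ rich through $a$.

#### Step 5. Entries of the scheme

Start with the entries of $\mathfrak M$ on $G$. We change only entries of open pairs. For each big colour $a$, divide $M_a$ into halves $M'_a$ and $M''_a$ of size $K$.

Let $u\in G$ have colour $a$. Suppose that $(u,v)$ is open for some $b$-element $v$ of $\mathfrak M$, and that $u$ is not in a block in which $b$ occurs. Apply (B1) to the last element of $M_a\cup M_b\cup\{u\}$. Let $v_1<v_2<v_3<v_4$ be the first four $b$-elements of $G$ after it. All the pairs $(u,v_j)$ are open. Set
$$e(u,v_1)=0,\quad e(u,v_2)=1\quad\text{if }u\notin M''_a;\qquad\quad e(u,v_3)=0,\quad e(u,v_4)=1\quad\text{if }u\in M''_a.$$

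For $u\in M_a$, the four elements depend only on $a$ and $b$. So if $v\in G$ is rich through $a$, its entries with one half of $M_a$ have not been set. Give these entries values that include both $0$ and $1$. There are $2^K-2\ge|G|$ ways to do so. Treating the rich elements one at a time, we can therefore ensure:

**(C)** If $v\in G$ is rich, then $\mathrm{ext}(v)\cap M\neq\mathrm{ext}(w)\cap M$ in the scheme, for every other $w\in G$.

This completes the scheme $G$. An element $v$ of $G^\omega$ is called poor if $\pi v$ is. Poor elements of $G$ have kept their entries with earlier elements. By this and (B3), statement (L) also holds in $G^\omega$.

#### Step 6. Conditions (M1) and (M2)

Only flexible entries have been changed. If one copy precedes another, then elements of the same two colours occur in that order in $\mathfrak M$. So the corresponding set $\mu(a,b)$ is nonempty, and Definition 3.6 selects a member of it. This proves (M1).

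For (M2), take $u<v$ in $\mathfrak M$ with colours $a,b$ and entry $i$.

*Suppose $v\in G$.* We find an earlier $a$-element of $F$ whose entry with $v$ in the scheme is $i$. It then serves all copies of $v$ as well.

If $v$ is rich through $a$, then $M_a$ supplies both values. Otherwise the entries of $v$ with earlier $a$-elements are unchanged. If $u\in M$, use $u$. If $v\in Z$, use item 3. In the remaining case, (O) gives $\mu(a,b)=\{i\}$, and the first $a$-element serves.

*Suppose $u\in G$.* For each element of $\pi^{-1}(u)$ we find a later $b$-element of $G^\omega$ with entry $i$. Use the first case that applies.

- The element $u$ is in a block containing a prototype $q$ of colour $b$. Then the entries of $(u,n)$ with $(q,n+1)$ and $(q,n+2)$ give all of $\mu(a,b)$.
- The pair $(u,v')$ is open for some $b$-element $v'$. Then Step 5 supplies two elements with the two values. If $u$ and one of these, $q$, are both prototypes, they lie in different blocks. In that case $(q,n)$ and $(q,n+1)$ give the two values to $(u,n)$.
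- The element $u$ is pinned. Its entries with later $b$-elements are unchanged, so item 3 applies.
- We have $\mu(a,b)=\{i\}$. Use (B1) with $j=1$.
- Otherwise (O) gives $v\in Z$, and $v$ itself serves.

#### Step 7. Condition (M3)

Let $v\neq w$ be elements of $G^\omega$. By (C), we may assume that $\pi v=\pi w$ or that both are poor.

*Case 1: $v=(q,m)$ and $w=(q,m')$, with $m<m'$.* Let $q$ lie in the block at $\lambda$. Suppose its colour is linked to some $a\in S_\lambda$. The interval $[v,w)$ contains a copy of colour $a$, which belongs to $\mathrm{ext}(w)\setminus\mathrm{ext}(v)$. Otherwise (B2) gives a prototype $r$, in the same or an earlier block, with $(\mathrm{col}\,r,\mathrm{col}\,q)$ flexible. Then $(r,m'-1)\in\mathrm{ext}(w)\setminus\mathrm{ext}(v)$.

*Case 2: both are poor and belong to $F$.* They are separated by $F$. A separating element still distinguishes them. If they are separated at $\lambda$ by a colour $a$, then by the choice of $I_\lambda$ any copy of colour $a$ at $\lambda$ distinguishes them.

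*Case 3: both are poor, $v$ is a copy of $q$ at $\lambda$, and $w$ is pinned.* By Lemma A.2, $F_0$ separates $q$ and $w$ in $\mathfrak M$. A separating element distinguishes $v$ and $w$. Suppose instead that they are separated at $\lambda'$ by a colour $a$. Let $r$ be a prototype of colour $a$ at $\lambda'$.

If $\lambda'\ge\lambda$, the large $a$-elements below $\lambda'$ follow $q$, so it is $w$ that contains them. Then $\mathrm{ext}(w)$ contains all copies of $r$, whereas only finitely many precede $v$.

If $\lambda'<\lambda$, apply (L) in both structures. It shows that $v$ contains the copies of $r$ iff $q$ contains the large $a$-elements below $\lambda'$. By the choice of $I_{\lambda'}$, $w$ contains the copies of $r$ iff it contains those $a$-elements. So the extensions differ.

*Case 4: both are poor and unpinned, and $v$ is a copy at $\lambda$.* If both are copies, let $v$ be the later one. By (B2) and (B3), the colour of $v$ lies in a component $\Gamma$ that has an edge.

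Let $v^-$ be the last element of $G^\omega$ before $v$ with colour in $\Gamma$. It is either the previous copy along the repeated walk, or $s_\Gamma$. In both cases it is unmarked and its colour is linked to that of $v$. So $v^-\in\mathrm{ext}(v)$. The elements strictly between $v^-$ and $v$ have colours in $S_\lambda\setminus\Gamma$.

Suppose that $\mathrm{ext}(w)=\mathrm{ext}(v)$. Then $v^-<w$, and by (L) their colours are linked. So $w$ is not between $v^-$ and $v$, and therefore $w>v$. By the choice of $v$, we have $w\in F$, so $w$ follows all the copies at $\lambda$. It then contains infinitely many of them, namely those with the colour of $v^-$. Only finitely many of these precede $v$, a contradiction.

Thus $G^\omega$ is a model.

#### Step 8. Profiles

Since $M\subseteq F$, the cells of $G^\omega$ correspond to those of $\mathfrak M$, and have the same first elements. Let $p$ be a profile.

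Suppose that $p$ has no split cell. By completeness of $\mathfrak M$, the union of its support is the extension of some $z$. If $z$ is marked, it is poor and lies in $F$, so it covers $p$ in $G^\omega$.

In all other cases there is an unmarked $z$ in $\mathfrak M$ such that:

- $\mathrm{ext}(z)$ has profile $p$;
- $z$ follows all cells of the support;
- the colour of $z$ is infinite if some split cell is.

With no split cell, the element above will do. Otherwise consider the sets of profile $p$ that are cofinal in every split cell. A finite split cell offers at least $2^{2K-1}-1>|M|$ cofinal proper subsets, and an infinite one offers infinitely many. By completeness, each of these sets is an extension, so a suitable $z$ exists.

Let $t$ be the greatest cut $\le z$. Let $z'$ be the first element $\ge t$ with the colour of $z$. Then $z'\in F$, $t\le z'\le z$, and this colour is big. We show that $z'$ is an anchor for $p$ in $G^\omega$.

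The least ordinal above a cell is a cut. So all cells of the support lie below $t$, which gives (A1).

The first element of a cell is marked, and hence is a cut. It is therefore $\le z'$ iff it is $<z$. It follows that
$$R(z',p)=\{(\mathrm{col}\,u,e(u,z)): u<z\text{ in }\mathfrak M\}.$$
Conditions (M1) and (M2) for $z$ now give (A2). Finally, (A3) holds because $\mathfrak M$ and $G^\omega$ have the same infinite colours. Hence $G$ is in solved form. ∎

### A.5 Ur-elements (Theorem 5.1)

Name all terms by parameters as in Appendix A.1, keeping the equations $B=\mathcal P(A)$ as separate conjuncts. Choose truth values for the $\mathcal X$-atoms without control variables. Let $\delta_1(x),\dots,\delta_k(x)$ be the other $\mathcal X$-atoms.

Form a transitive problem with $W$ finite and with predicates $D_1,\dots,D_k\subseteq U\subseteq T$. The members of $U$ will stand for ur-elements. The sentence says that:

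- every member of $T\setminus U$ is a subset of $T$, and no member of $U$ is;
- all parameters lie in $T$, and those in $U$ are exactly the $\mathcal X$-parameters;
- the restricted part of the formula holds when $r\in s$ is read as $r\in s\wedge\neg U(s)$, and $\delta_j$ as $D_j$;
- for each equation $B=\mathcal P(A)$, the members of $B$ are the elements of $W$ included in $A$.

A *labelling* is an injection $\iota$ of $U$ into the domain of $\mathcal X$ with the following property. When the $\mathcal X$-parameters take their values under $\iota$, the chosen truth values are correct, and $D_j(u)\leftrightarrow\delta_j(\iota u)$ holds for all $u\in U$ and all $j$. For a given finite $U$, the existence of a labelling is a quantifier-free satisfiability problem in $\mathcal X$.

We claim that the formula is satisfiable iff one of these problems has a labelled solution.

Given a labelled solution, extend $\iota$ to $T\setminus U$ by $\iota v=\{\iota u:u\in v\}$. By induction on rank this map is injective, and its image is transitive. So the restricted part of the formula holds. If $B=\mathcal P(A)$ is one of the equations, every subset of $A$ lies in $W$, and hence in $B$. None of these subsets lies in $U$. So the equation holds as well.

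Conversely, take a solution of the formula. Consider the values of the parameters together with their transitive closure, and let $d_0,\dots,d_{m-1}$ be the ur-elements that occur. Choose a natural number $h$ greater than $m$ and than all nesting depths. Encode $d_i$ by $\{i,h\}$, and encode each set by the set of the codes of its members.

Codes of pure sets have rank below $h$, codes of ur-elements have rank $h+1$, and all other codes have greater rank. So the encoding is injective and $h$ is not a code. Let $T$ be the set of codes, and let $W$ be the powerset of its transitive closure. This gives a labelled solution.

Finally, enumerate the solved forms without blocks that have at most $N(c)$ elements, and test whether their elements in $U$ can be labelled. If a labelled solution exists, Theorem 4.3 gives such a solved form. It contains the elements that stand for parameters, since each is the only one of its colour, and the labelling restricts to it. Conversely, Theorem 4.2 completes a solved form by adding only subsets of $T$. None of these belongs to $U$, so a labelling of the solved form is a labelling of its completion. ∎
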